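\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,enumitem,geometry,dsfont,hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{ass}[theo]{Assumption}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rk}[theo]{Remark}

\newcommand{\Exp}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ind}[1]{\mathds{1}_{\{#1\}}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\NN}{\mathrm{NN}}
\newcommand{\Err}{\mathcal{E}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\dq}{\mathsf{d}}
\newcommand{\jb}[1]{\langle #1\rangle}
\renewcommand{\hat}{\widehat}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\bar}{\overline}

\title[Sharp Wasserstein asymptotics for Nearest Neighbor reweighting]{Sharp Wasserstein asymptotics for Nearest Neighbor reweighting under covariate shift}
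\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A training sample of size $m$ is reweighted by the $k$-Nearest Neighbor rule so as to approximate an evaluation sample of size $n$ drawn from another law. Under a strong support condition and a moment condition, Reygner and Touboul obtained an asymptotic formula for the expected Wasserstein cost when $k=1$, and an upper bound for other $k$. We give a necessary and sufficient condition for their formula. We also show that it holds without any support or regularity condition on the training law precisely when the evaluation density satisfies a weak reverse H\"older inequality, as Gaussian densities do. For absolutely continuous or rectifiable evaluation laws, we then extend the formula to all $k=o(m)$ and all $n$. The limit is a transport cost for a Poisson model, and it vanishes in exactly one regime. For regular densities in dimension at least three, we also find the order of the cost in that regime.
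\end{abstract}
\maketitle

\section{Introduction}

\subsection{Nearest Neighbor reweighting under covariate shift}

The subject of this article is the error made when a sample from one law on $\R^d$ is reweighted to imitate a sample from another. The data consist of two independent families:
\begin{itemize}
\item a \emph{training} sample $X'_1,\ldots,X'_m$ of independent copies of $X'\sim\nu$;
\item an \emph{evaluation} sample $X_1,\ldots,X_n$ of independent copies of $X\sim\mu$, with empirical measure $\hat\mu_n$.
\end{itemize}
Let $\NN^{(l)}(x)$ be the $l$-th Nearest Neighbor (NN) of $x$ in the training sample, ties being broken by index, and let $K_m^{(k)}(x,\cdot):=\frac1k\sum_{l=1}^k\delta_{\NN^{(l)}(x)}$. The \emph{$k$-NN reweighting} of the training sample is the measure $\hat\mu_nK_m^{(k)}$, and its error of order $q\in[1,\infty)$ is
\[
\Err(n,m,k):=\Exp\left[W_q^q\left(\hat\mu_n,\hat\mu_nK_m^{(k)}\right)\right].
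\]
Reygner and Touboul~\cite[Proposition~2.2]{RT} showed that $k=1$ minimizes the Wasserstein distance $W_q$ over all reweightings, and that
\begin{equation}\label{eq:basic}
\Err(n,m,k)\le\Err(1,m,k)=\frac1k\sum_{l=1}^k\Exp\left[|X-\NN^{(l)}(X)|^q\right],
\end{equation}
with equality when $k=1$. To state their main theorem, let $v_d$ be the volume of the unit ball and set
\begin{equation}\label{eq:p}
\alpha:=\frac qd,\qquad p(x):=\lim_{r\to0}\frac{\nu(B(x,r))}{v_dr^d},\qquad\rho(x):=(v_dp(x))^{-1/d},\qquad I:=\Exp[\rho(X)^q].
\end{equation}
Then~\cite[Theorem~3.8]{RT} asserts the Zador-type formula
\begin{equation}\label{eq:Z}\tag{Z}
\lim_{m\to\infty}m^{\alpha}\,\Err(n,m,1)=\Gamma(1+\alpha)\,I.
\end{equation}
Besides a mild tail condition on $\nu$, it assumes that $\nu$ has a continuous positive density near the support of $\mu$, that this density has the strong minimal mass property of~\cite{GKM}, and that $\Exp[(1+|X|^q)p(X)^{-\alpha}]<\infty$. For $k=o(m)$, \cite[Corollary~3.9]{RT} gives an upper bound of order $(k/m)^\alpha$.

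We first determine when~\eqref{eq:Z} is true. It may fail even though $I$ is finite and both laws have bounded, compactly supported densities. We characterize the pairs $(\mu,\nu)$ for which it holds (Theorem~\ref{theo:nsc}), the absolutely continuous $\mu$ for which it holds with every $\nu$ (Theorem~\ref{theo:allnu}), and the $\nu$ for which it holds with every $\mu$ (Theorem~\ref{theo:allmu}). In particular, if one of the two laws is a nondegenerate Gaussian, then~\eqref{eq:Z} holds whenever its right-hand side is defined and the error is eventually finite.

We then extend~\eqref{eq:Z} to all $k=o(m)$ and all $n$ (Theorem~\ref{theo:limit}). For $k\ge2$ the coupling behind~\eqref{eq:basic} is no longer optimal, and the limit depends on $n$. For instance, if $\mu$ has a density $f$, if~\eqref{eq:Z} holds with $I<\infty$, and if $k_m\to k\in\N^*\cup\{\infty\}$, $k_m/m\to0$ and $n_mk_m/m\to\lambda\in[0,\infty]$, we obtain
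\begin{equation}\label{eq:introlimit}
\lim_{m\to\infty}\left(\frac m{k_m}\right)^\alpha\Err(n_m,m,k_m)=\Exp\left[\gamma_k\left(\R^d,\lambda\frac{f(X)}{p(X)}\right)\rho(X)^q\right],
\end{equation}
where the function $\gamma_k(\R^d,\cdot)$ does not depend on $\mu$ or $\nu$. When $\mu$ is carried by a submanifold, which is the situation that motivates~\cite{RT}, its tangent space takes the place of $\R^d$.

The limit~\eqref{eq:introlimit} vanishes if and only if $k=\lambda=\infty$. This includes the natural case $n=m$, $k_m\to\infty$, so that the rate $(k/m)^\alpha$ is not sharp there. For regular densities and $d\ge3$, Theorem~\ref{theo:order} gives the correct order.

Later work on these weights~\cite{PTY,VTY,Viel,LZL} has mostly addressed the estimation of a fixed expectation. To our knowledge, the exact behavior of the Wasserstein error for $k\ge2$ had not been determined. Links with random quantization and random matching are discussed in Remarks~\ref{rk:quant} and~\ref{rk:match}.

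\subsection{Outline of the article}
Section~\ref{sec:one} deals with the validity of~\eqref{eq:Z}. The limit for arbitrary $k$ and $n$ is derived in Section~\ref{sec:k}. Section~\ref{sec:order} contains two-sided rates, which cover the regime where this limit is zero.

\subsection{Notation}
The norm $|\cdot|$ on $\R^d$ is arbitrary, balls $B(x,r)$ are closed, and $\jb x:=1+|x|$. The letters $c,C$ denote positive constants which may change from line to line. For a measure $\xi$ and a kernel $K$, we write $\xi\otimes K$ for $\xi(\dd x)K(x,\dd y)$ and $\xi K$ for its second marginal. For a linear subspace $V\subset\R^d$, we let $\Leb_V$ be the Lebesgue measure on $V$ normalized by $\Leb_V(B(0,1))=1$, so that $\Leb_{\{0\}}=\delta_0$. Last,
\[
\gamma_k:=\frac1{k^{1+\alpha}}\sum_{l=1}^k\frac{\Gamma(l+\alpha)}{\Gamma(l)}=\frac{\Gamma(k+1+\alpha)}{(1+\alpha)\,k!\,k^\alpha},\qquad\gamma_\infty:=\lim_{k\to\infty}\gamma_k=\frac1{1+\alpha}.
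\]

\section{Analysis of the optimal weights}\label{sec:one}

\subsection{A necessary and sufficient condition}
As in~\cite{RT}, we call $\nu$ \emph{min-integrable} if $\Exp[\min_{j\le m_0}|X'_j|]<\infty$ for some $m_0$. Equivalently, $\Pr(|X'|>r)$ is bounded by a constant times a negative power of $r$.

\begin{ass}[Admissible pair]\label{ass:adm}
We have $\Exp[|X|^q]<\infty$, the law $\nu$ is min-integrable, and the limit $p(x)\in[0,\infty]$ in~\eqref{eq:p} exists for $\mu$-almost every $x$.
\end{ass}

This assumption only gives a meaning to~\eqref{eq:Z}. By Fubini's theorem and the triangle inequality, its first two parts are equivalent to the finiteness of $\Err(n,m,1)$ for large $m$. The third part defines $I$. It is automatic when $\mu$ has a density, since $p$ exists Lebesgue-almost everywhere and is the density of the absolutely continuous part of $\nu$.

\begin{theo}[Validity of the formula]\label{theo:nsc}
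Let Assumption~\ref{ass:adm} hold. If $I=\infty$, then~\eqref{eq:Z} holds. If $I<\infty$, the following statements are equivalent.
\begin{enumerate}[label=(\roman*)]
\item Formula~\eqref{eq:Z} holds.
\item We have
\begin{equation}\label{eq:H}\tag{H}
\lim_{R\to\infty}\limsup_{t\to0}\ t^{-\alpha}\int_{Rt^{1/d}}^\infty r^{q-1}\,\Pr\big(\nu(B(X,r))<t\big)\,\dd r=0.
\end{equation}
\item For every sequence $k_m=o(m)$, we have $(m/k_m)^\alpha\sup_n\Err(n,m,k_m)=\gamma_{k_m}I+o(1)$.
\end{enumerate}
\end{theo}

In particular, the assumptions of~\cite[Theorem~3.8]{RT} imply~\eqref{eq:H}. Statement~(iii) gives the optimal constant in~\cite[Corollary~3.9]{RT}. When $k_m\to\infty$, it is smaller than the constant given there by the factor $2^{1+\alpha}\Gamma(1+\alpha)$.

\subsection{Conditions on one law only}
We next ask when one of the two laws may be left free.

\begin{theo}[Arbitrary training law]\label{theo:allnu}
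Let $\mu$ have a density $f$ and a finite moment of order $q$. Assume that there is $C$ such that
\begin{equation}\label{eq:RH}
r^q\int_{B(x,r)}f\le C\left(\int_{B(x,2r)}f^{1/(1+\alpha)}\right)^{1+\alpha}\qquad\text{for all }x\in\R^d,\ 0<r\le\jb x/4.
\end{equation}
Then~\eqref{eq:Z} holds for every min-integrable $\nu$.

Conversely, assume that there is no such $C$, and exclude the trivial case where $I=\infty$ for all min-integrable $\nu$. Then some min-integrable $\nu$ with density $p\le Cf^{1/(1+\alpha)}$ satisfies
\begin{equation}\label{eq:fail}
I<\infty\qquad\text{and}\qquad\limsup_{m\to\infty}m^\alpha\Err(n,m,1)=\infty.
\end{equation}
\end{theo}

After division by $r^{d+q}$, condition~\eqref{eq:RH} is a weak reverse H\"older inequality between averages. It fails at $x=0$ for the uniform law on $\bigcup_{j\ge3}B(2^{-j}e,4^{-j})$, where $|e|=1$, since its two sides are then of order $r^{2d+q}$ and $r^{2d+2q}$. This gives the counterexample announced in the introduction.

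\begin{theo}[Arbitrary evaluation law]\label{theo:allmu}
Let $\nu$ be min-integrable. Formula~\eqref{eq:Z} holds for every $\mu$ satisfying Assumption~\ref{ass:adm} if and only if there is $c>0$ such that, at every $x$ where $p(x)$ exists,
\begin{equation}\label{eq:MM}
\nu(B(x,r))\ge c\left(\frac r{\rho(x)+\jb x}\right)^d\qquad\text{for all }0<r\le\jb x.
\end{equation}
\end{theo}

\begin{cor}[Radial densities]\label{cor:radial}
Let Assumption~\ref{ass:adm} hold. If either $\mu$ or $\nu$ has a density $H(\|x-x_0\|)$, where $\|\cdot\|$ is any norm and $H$ is bounded and nonincreasing, then~\eqref{eq:Z} holds.
\end{cor}

These four statements are proved in Subsection~\ref{ss:proofs1}.

\begin{rk}[Link with random quantization]\label{rk:quant}
Sufficient conditions for~\eqref{eq:Z} appear in~\cite[Theorem~9.1]{GL}, and in~\cite{PY} when $\mu=\nu$. Cohort~\cite{Cohort} proved the associated law of large numbers, essentially under the integrability of a negative power of a lower derivative such as $\underline p(X):=\inf_{r\le1}r^{-d}\nu(B(X,r))$. The connection between such minimal functions and reverse H\"older classes is due to Cruz-Uribe and Neugebauer~\cite{CN}.

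Condition~\eqref{eq:H} does not require $\underline p(X)^{-\alpha}$ to be integrable. Let $x_j=2^{-j}e$, $r_1=1/16$ and $r_{j+1}=r_j^2$. Take $\nu$ uniform on $B(0,2)$ minus the shells $B(x_j,r_j)\setminus B(x_j,r_{j+1})$, and $\mu\propto\sum_jj^{-1}r_j^q\delta_{x_j}$. Then $\Exp[\underline p(X)^{-\alpha}]\ge c\sum_jj^{-1}$. On the other hand, for large $R$ the atom $x_j$ contributes at most $C/j$ to~\eqref{eq:H}, and only when $cr_{j+1}^d\le t\le Cr_j^d$. Hence~\eqref{eq:H} holds.
\end{rk}

\subsection{Proofs}\label{ss:proofs1}
We use the pseudo-distance of Chazal, Cohen-Steiner and M\'erigot~\cite{CCM}: for $t\in(0,1)$, let
\[
\dq_t(x):=\inf\{r\ge0:\nu(B(x,r))\ge t\},\qquad G(t):=\Exp[\dq_t(X)^q].
\]
We have $\dq_t(x)>r$ if and only if $\nu(B(x,r))<t$. The function $\dq_t$ is $1$-Lipschitz, so there is $C_0\ge1$ with $\dq_t(x)\le C_0\jb x$ for $t\le1/2$. Wherever $p(x)$ exists, $t^{-1/d}\dq_t(x)\to\rho(x)$ as $t\to0$.

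Let $U_{(1)}\le\dots\le U_{(m)}$ be uniform order statistics. Since $t\mapsto\dq_t(x)$ is the quantile function of $|x-X'|$, the distance $|x-\NN^{(l)}(x)|$ has the law of $\dq_{U_{(l)}}(x)$. Let $\tau_{m,k}$ be drawn uniformly from $U_{(1)},\ldots,U_{(k)}$, independently of $X$. Then
\begin{equation}\label{eq:tau}
\Err(1,m,k)=\Exp[G(\tau_{m,k})],\qquad\Exp[\tau_{m,k}^\alpha]=\gamma_kk^\alpha\frac{\Gamma(m+1)}{\Gamma(m+1+\alpha)}.
\end{equation}
Min-integrability gives $\dq_t(0)\le C(1-t)^{-m_0}$, and the density of $U_{(l)}$ is at most $m\binom ml(1-t)^{m-l}$. Hence, for each $t_0\in(0,1)$, there are $\kappa,c,C>0$ such that
\begin{equation}\label{eq:tail}
\Exp\left[\big(1+\dq_{U_{(l)}}(0)^q\big)\ind{U_{(l)}>t_0}\right]\le Ce^{-cm}\qquad\text{for }1\le l\le\kappa m.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theo:nsc}]
Let $Y_t:=t^{-\alpha}\dq_t(X)^q$, which tends to $\rho(X)^q$ almost surely. By Fatou's lemma, $\liminf_{t\to0}t^{-\alpha}G(t)\ge I$. Moreover,
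\begin{equation}\label{eq:laplace}
m^\alpha\Err(n,m,1)=\int_0^mm^\alpha G(u/m)\,(1-u/m)^{m-1}\,\dd u,
\end{equation}
so a second application of Fatou's lemma settles the case $I=\infty$.

Let $I<\infty$. The expression in~\eqref{eq:H} equals $q^{-1}\Exp[(Y_t-R^q)_+]$, while $\Exp[Y_t\wedge R^q]\to\Exp[\rho(X)^q\wedge R^q]$. Thus~\eqref{eq:H} is equivalent to
\begin{equation}\label{eq:G}
\lim_{t\to0}t^{-\alpha}G(t)=I.
\end{equation}
Assume~\eqref{eq:G} and let $\eta>0$. Choose $t_0$ such that $|G(t)-It^\alpha|\le\eta t^\alpha$ for $t\le t_0$. Since $G(t)\le C(1+\dq_t(0)^q)$, the bound~\eqref{eq:tail} yields, for large $m$,
\[
\left|\Exp[G(\tau_{m,k_m})]-I\,\Exp[\tau_{m,k_m}^\alpha]\right|\le\eta\,\Exp[\tau_{m,k_m}^\alpha]+Ce^{-cm}.
\]
With~\eqref{eq:basic} and~\eqref{eq:tau}, this gives~(iii), of which~(i) is a special case.

The remaining implication is a Tauberian argument. If~\eqref{eq:G} fails, there are $I'>I$ and $t_j\to0$ with $G(t_j)\ge I't_j^\alpha$. Take $m=\lfloor1/t_j\rfloor$ in~\eqref{eq:laplace}. As $G$ is nondecreasing, the lower limit along this sequence is at least
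\[
\int_0^\infty\max\big(Iu^\alpha,I'\ind{u\ge1}\big)e^{-u}\,\dd u>\Gamma(1+\alpha)I,
\]
so~(i) fails.
\end{proof}

Since $\Err(n,m,1)\ge(1-t)^mG(t)$, the second part of~\eqref{eq:fail} holds as soon as $t_j^{-\alpha}G(t_j)\to\infty$ for some $t_j\to0$. We use this in the next two proofs.

\begin{proof}[Proof of Theorem~\ref{theo:allnu}]
Let $g:=f^{1/(1+\alpha)}$. If $I<\infty$, then $p>0$ almost everywhere on $\{f>0\}$, and H\"older's inequality gives, for any Borel set $B$,
\begin{equation}\label{eq:holder}
\left(\int_Bg\right)^{1+\alpha}\le v_d^\alpha\,\nu(B)^\alpha\int_B\rho^q\,\dd\mu.
\end{equation}

\emph{Sufficiency.} We may assume $I<\infty$. Fix $t\le1/2$ and let $r(y):=\dq_t(y)/(4C_0)$, a $\frac14$-Lipschitz function bounded by $\jb y/4$. Let $E_R:=\{\dq_t>Rt^{1/d}\}$. For $y\in E_{R/2}$ we have $\nu(B(y,2r(y)))<t$, so~\eqref{eq:RH} and~\eqref{eq:holder} give
\[
r(y)^q\mu\big(B(y,r(y))\big)\le Ct^\alpha\int_{B(y,2r(y))}\rho^q\,\dd\mu.
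\]
We multiply by $r(y)^{-d}$, integrate in $\dd y$ over $E_{R/2}$, and exchange the integrals. On the left, if $x\in E_R$ and $|y-x|\le r(x)/2$, then $r(y)/r(x)\in[\frac78,\frac98]$, so that $y\in E_{R/2}$ and $x\in B(y,r(y))$. On the right, if $y\in E_{R/2}$ and $|x-y|\le2r(y)$, then $r(x)/r(y)\in[\frac12,\frac32]$, so that $x\in E_{R/4}$ and $|x-y|\le4r(x)$. Therefore
\[
t^{-\alpha}\int_{E_R}\dq_t^q\,\dd\mu\le C\int_{E_{R/4}}\rho^q\,\dd\mu.
\]
The upper limit of the right-hand side as $t\to0$ is at most $C\Exp[\rho(X)^q\ind{\rho(X)\ge R/4}]$. This proves~\eqref{eq:H}.

\emph{Necessity.} Apply~\eqref{eq:holder} to $\R^d$ and to complements of balls, with a min-integrable law for which $I<\infty$. This shows that $g$ is integrable and that every law with density at most $Cg$ is min-integrable.

Since~\eqref{eq:RH} fails, there are balls $B_j=B(x_j,r_j)$, with $r_j\le\jb{x_j}/4$, such that
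\[
r_j^q\mu(B_j)>4^jH_j^{1+\alpha},\qquad H_j:=\int_{B(x_j,2r_j)}g>0.
\]
Let $w:=1+\sum_j2^{-j}H_j^{-1}\mathds 1_{B(x_j,2r_j)}$, so that $\int gw<\infty$. Let $\nu$ have density $Z^{-1}gw^{-1/\alpha}$, where $Z$ is the normalizing constant. Then $I=(Z/v_d)^\alpha\int gw<\infty$, and
\[
\nu(B(x_j,2r_j))<t_j:=2Z^{-1}H_j(2^jH_j)^{1/\alpha},\qquad t_j^\alpha\le C2^{-j}r_j^q\mu(B_j).
\]
On $B_j$ we have $r_j\le\jb x$, so $r_j^q\mu(B_j)$ is bounded and $t_j\to0$. On $B_j$ we also have $\dq_{t_j}\ge r_j$. Hence $G(t_j)\ge r_j^q\mu(B_j)\ge c2^jt_j^\alpha$, which gives~\eqref{eq:fail}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:allmu}]
Let $w(x):=\rho(x)+\jb x$. Applying~\eqref{eq:MM} with $r=\dq_t(x)/(2C_0)$ gives $\dq_t(x)\le Ct^{1/d}w(x)$ for $t\le1/2$. If $I<\infty$, then~\eqref{eq:G} follows by dominated convergence, and the case $I=\infty$ is covered by Theorem~\ref{theo:nsc}.

If~\eqref{eq:MM} fails, there are $x_j$ and $r_j\le\jb{x_j}$ with $\nu(B(x_j,r_j))<t_j:=4^{-j/\alpha}(r_j/w(x_j))^d$. Then $1\le w(x_j)<\infty$ and $t_j\to0$. The law $\mu\propto\sum_j2^{-j}w(x_j)^{-q}\delta_{x_j}$ satisfies Assumption~\ref{ass:adm} and $I<\infty$, while $G(t_j)\ge\mu(\{x_j\})r_j^q\ge c2^jt_j^\alpha$.
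\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:radial}]
Let $F(x):=H(\|x-x_0\|)$, with $H$ chosen left-continuous, and fix $s_0>0$ with $H(s_0)>0$. Given $y$, the $\|\cdot\|$-ball with center $x_0$ and radius $\|y-x_0\|\vee s_0\ge c\jb y$ contains $y$, and $F\ge cF(y)$ on it. Shrinking this ball towards $y$ shows that, for $r\le\jb y$, we have $F\ge cF(y)$ on a subset of $B(y,r)$ of volume at least $cr^d$.

If $F$ is the density of $\nu$, this gives~\eqref{eq:MM}, because $p\le F$ by upper semicontinuity. If $F=f$, it gives $\int_{B(x,2r)}g\ge cr^d\sup_{B(x,r)}g$ for $r\le\jb x/4$, and~\eqref{eq:RH} follows.
\end{proof}

\section{Analysis of the Wasserstein distance for arbitrary \texorpdfstring{$k$}{k}}\label{sec:k}

\subsection{The limit model}
Fix $k\in\N^*\cup\{\infty\}$, a linear subspace $V\subset\R^d$ and $\lambda\in[0,\infty]$. If $k<\infty$, let $K(x,\cdot)$ be the uniform law on the $k$ points closest to $x$ in a Poisson process with intensity $k\Leb_{\R^d}$. For each fixed $x$, there is almost surely no tie. If $k=\infty$, let $K(x,\cdot)$ be the uniform law on $B(x,1)$. In both cases, $\Exp\int|y|^qK(0,\dd y)=\gamma_k$.

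A \emph{window} is a bounded convex set $D\subset V$ with $\Leb_V(D)>0$. Independently of $K$, let $\xi_D$ be the empirical measure of $1+N$ independent uniform points of $D$, where $N$ is Poisson with mean $\lambda\Leb_V(D)$. If $\lambda=\infty$, let $\xi_D$ be the uniform law on $D$. We set $\Phi(D):=\Exp[W_q^q(\xi_D,\xi_DK)]$.

\begin{prop}[Limit constants]\label{prop:const}
The limit $\gamma_k(V,\lambda):=\lim_{L\to\infty}\Phi(LD)$ exists, does not depend on the window $D$, and is nonincreasing in $\lambda$. Moreover:
\begin{enumerate}[label=(\roman*)]
\item $\gamma_k(V,\lambda)\le\gamma_k$, with equality if and only if $k=1$, $\lambda=0$ or $V=\{0\}$;
\item $\gamma_\infty(V,\infty)=v_d^{-1}\int_{B(0,1)}\dist(y,V)^q\,\dd y$;
\item $\gamma_k(V,\lambda)=0$ if and only if $k=\lambda=\infty$ and $V=\R^d$.
\end{enumerate}
\end{prop}

We do not know a closed form for $\gamma_k(V,\lambda)$ in general.

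\subsection{Exact asymptotics}
We consider sequences $(n_m)$ and $(k_m)$ such that $k_m\to k\in\N^*\cup\{\infty\}$ and $\epsilon_m:=(k_m/m)^{1/d}\to0$.

\begin{ass}[Tangent measures]\label{ass:tan}
For $\mu$-almost every $x$:
\begin{enumerate}[label=(\roman*)]
\item $0<p(x)<\infty$, and $r^{-d}\nu(x+r\,\cdot)$ converges vaguely to $p(x)\,\dd y$ as $r\to0$;
\item there are a linear subspace $V(x)$ and $\lambda(x)\in[0,\infty]$ such that, with $h_m:=\epsilon_m\rho(x)$,
\[
\frac{\mu(x+h_m\,\cdot)}{\mu(B(x,h_m))}\to\Leb_{V(x)}\ \text{ vaguely},\qquad n_m\,\mu(B(x,h_m))\to\lambda(x).
\]
\end{enumerate}
\end{ass}

Suppose that $\mu$ has a density $f$, that $I<\infty$ and that $n_mk_m/m\to\lambda$. By the Lebesgue differentiation theorem, Assumption~\ref{ass:tan} then holds for \emph{any} $\nu$, with $V(x)=\R^d$ and $\lambda(x)=\lambda f(x)/p(x)$.

Suppose now that $\mu$ has a density with respect to the Hausdorff measure on a countably $s$-rectifiable set, with $0\le s\le d$. Then~(ii) holds whenever $n_m\epsilon_m^s$ converges in $[0,\infty]$, and $V(x)$ is the approximate tangent space~\cite[Theorem~2.83]{AFP}. Part~(i) holds if $\nu$ has a continuous positive density near the support of $\mu$, as in~\cite{RT}. In both cases, the conditions on $(n_m,k_m)$ other than $k_m=o(m)$ can always be met by passing to a subsequence.

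\begin{theo}[Exact asymptotics for $k$-NN]\label{theo:limit}
Let Assumptions~\ref{ass:adm} and~\ref{ass:tan} hold, with $I<\infty$. If~\eqref{eq:H} holds, then
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}\left(\frac m{k_m}\right)^{\alpha}\Err(n_m,m,k_m)=\Exp\left[\gamma_k\big(V(X),\lambda(X)\big)\,\rho(X)^q\right].
\end{equation}
Conversely, if $k<\infty$, then~\eqref{eq:limit} implies~\eqref{eq:H}.
\end{theo}

Proposition~\ref{prop:const} and Theorem~\ref{theo:limit} are proved in Subsection~\ref{ss:proofs2}. For $k=1$, formula~\eqref{eq:limit} reduces to~\eqref{eq:Z}. In the numerical example of~\cite{RT}, we have $d=q=2$, $\mu$ is uniform on a segment and $\nu$ is Gaussian. For the Euclidean norm and $k_m\to\infty$, the limit is $I/2$ if $n_m\epsilon_m\to0$ and $I/4$ if $n_m\epsilon_m\to\infty$, whereas~\cite[Corollary~3.9]{RT} gives the bound $2I$.

\begin{rk}[On Assumption~\ref{ass:tan}]
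For $k\ge2$, the limit need not exist without a condition on the local structure of $\mu$. Let $d=1$, $k_m=k$, $n_m=m^2$, and let $\nu$ be uniform on $[-1,2]$. Let $X=\sum_{j\in J}b_j2^{-j}$ with independent fair bits $b_j$, where both $J\subset\N^*$ and its complement contain arbitrarily long intervals. Along a subsequence for which $\log_2(1/\epsilon_m)$ lies in the middle of longer and longer gaps of $J$, Assumption~\ref{ass:tan} holds with $V=\{0\}$. In the middle of rapidly growing intervals of $J$, it holds with $V=\R$ and $\lambda=\infty$. The proof of~\eqref{eq:limit} applies along subsequences, and the two limits differ by Proposition~\ref{prop:const}(i).
\end{rk}

\begin{rk}[Link with random matching]\label{rk:match}
The upper bound in~\eqref{eq:limit} comes from subadditivity, as for bipartite matching~\cite{BB,GT}. The lower bound must exclude any gain from long-range rearrangements. This is analogous to the comparison between matching constants with and without boundary, raised in~\cite{BB} and studied recently in~\cite{HW,Xu}. We do not use these results. We build a Kantorovich potential with stationary increments and prove that it is sublinear, following the classical treatment of correctors in stochastic homogenization~\cite{JKO}. Stationary optimal couplings were constructed in~\cite{HS}.
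\end{rk}

\subsection{Proofs}\label{ss:proofs2}
For a finite measure $\pi$ on $\R^d\times\R^d$ and $A\in(0,\infty]$, let
\[
T_A(\pi):=\min\left\{\int\big(|x-y|^q\wedge A\big)\,\dd\pi':\ \pi'\text{ has the same marginals as }\pi\right\},\qquad T:=T_\infty.
\]
The functional $T_A$ is homogeneous and subadditive. Its $q$-th root is the Wasserstein distance between the two marginals for the metric $|x-y|\wedge A^{1/q}$. In particular, it is weakly continuous when $A<\infty$~\cite[Chapter~6]{Villani}. We set $\Phi_A(D):=\Exp[T_A(\xi_D\otimes K)]$, so that $\Phi_A(D)\le\Phi(D)\le\gamma_k$.

We use coordinates on $V$ in which $\Leb_V$ is the Lebesgue measure of $\R^s$, with $s=\dim V$. The following lemma is the main step.

\begin{lem}[Truncation of the cost]\label{lem:trunc}
Let $\Phi_*:=\inf_{a>0}\Phi([-a,a]^s)$. For every window $D$ and every $\eta>0$,
\[
\lim_{L\to\infty}\Phi(LD)=\lim_{L\to\infty}\Phi_{\eta L}(LD)=\Phi_*.
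\]
\end{lem}

\begin{proof}
If $s=0$ or $\lambda=0$, then $\xi_D$ is a Dirac mass and $\Phi_A(D)=\Exp\int(|y|^q\wedge A)K(0,\dd y)$, so the claim holds with $\Phi_*=\gamma_k$. We now exclude these cases.

Let $\Xi$ be $\lambda^{-1}$ times a Poisson process with intensity $\lambda\Leb_V$, independent of $K$, with $\Xi=\Leb_V$ if $\lambda=\infty$. The law of $(\Xi,K)$ is invariant under the reflection $x\mapsto-x$. It is also invariant and mixing under each nonzero translation of $V$. With $\pi_D:=(\mathds 1_D\Xi)\otimes K$, size-biasing the Poisson law gives
\begin{equation}\label{eq:sizebias}
\Exp[T_A(\pi_D)]=\Leb_V(D)\,\Phi_A(D).
\end{equation}

\emph{Step 1. Upper bound and discretization.} Tile $LD$ with translates of $[-a,a]^s$. The remainder has volume $O(L^{s-1})$ and costs at most $\gamma_k$ per unit volume. By subadditivity, $\limsup_L\Phi(LD)\le\Phi_*$.

For the lower bound, fix $\ell>0$. Let $\Lambda:=\ell\mathbb Z^s$ and $\Lambda_N:=\ell\{-N,\ldots,N\}^s$, and let $Q_z\subset V$ be the cube of side $\ell$ centered at $z\in\Lambda$. Let $\tilde\pi_D$ be obtained from $\pi_D$ by moving its first coordinate from $Q_z$ to $z$. The triangle and Minkowski inequalities give
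\begin{equation}\label{eq:discr}
\left|\Exp[T_A(\pi_D)]^{1/q}-\Exp[T_A(\tilde\pi_D)]^{1/q}\right|\le C\ell\,\Leb_V(D)^{1/q}.
\end{equation}
Define
\[
\beta_z:=\int_{Q_z}K(x,\cdot)\,\Xi(\dd x),\qquad\tilde\pi_N:=\sum_{z\in\Lambda_N}\delta_z\otimes\beta_z,\qquad t_*:=\inf_N\frac{\Exp[T(\tilde\pi_N)]}{\#\Lambda_N}.
\]
By~\eqref{eq:discr}, $(t_*\ell^{-s})^{1/q}\ge\Phi_*^{1/q}-C\ell$. Since $\ell$ is arbitrary, it suffices to prove that
\begin{equation}\label{eq:goal}
\liminf_{L\to\infty}\frac{\Exp[T_{\eta L}(\tilde\pi_{LD})]}{\Leb_V(LD)}\ge t_*\ell^{-s}.
\end{equation}

From now on, constants may depend on $\ell$. Each site belongs to $S:=\{z\in\Lambda:\beta_z\ne0\}$ independently, with the same positive probability. For $z\in S$, the mass of $\beta_z$ is at least $a_*$, where $a_*=1/\lambda$ if $\lambda<\infty$ and $a_*=\ell^s$ otherwise. The variables $M_z:=\int|z-y|^q\beta_z(\dd y)$ are identically distributed and integrable.

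\emph{Step 2. Potentials in a box.} Let $S_N:=S\cap\Lambda_N$. By Kantorovich duality~\cite[Theorem~5.10]{Villani},
\begin{equation}\label{eq:dual}
T(\tilde\pi_N)=\max_{\varphi:S_N\to\R}\ \sum_{z\in S_N}\int\min_{w\in S_N}\big\{|w-y|^q-\varphi(w)+\varphi(z)\big\}\,\beta_z(\dd y).
\end{equation}
Select a maximizer $\varphi$ measurably. Set $\Delta_N^0(z,w):=\varphi(w)-\varphi(z)$ if $z,w\in S_N$, and $\Delta^0_N(z,w):=0$ otherwise.

An optimal plan is concentrated on the pairs $(z,y)$ for which the minimum in~\eqref{eq:dual} is attained at $w=z$. For each $z\in S_N$, choose such a pair $(z,y_z)$ whose cost is at most the average cost of the mass sent from $z$. Then $a_*\sum_{S_N}|z-y_z|^q\le\sum_{\Lambda_N}M_z$, and
\[
\varphi(w)-\varphi(z)\le|w-y_z|^q-|z-y_z|^q\le q|w-z|\big(|w-z|+|z-y_z|\big)^{q-1}.
\]
Let $r:=1+1/q$, so that $r(q-1)\le q$. Exchanging $z$ and $w$, we get, for $z,w\in S_N$,
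\[
|\Delta_N^0(z,w)|^r\le C\jb{z-w}^{q+1}\big(1+|z-y_z|^q+|w-y_w|^q\big).
\]
For $v\in\Lambda$, let $\Delta_N^v$ be the field obtained by translating this construction to the box $v+\Lambda_N$. We sum the last bound over pairs with a fixed difference and use stationarity. For all $z,w\in\Lambda$, this gives
\begin{equation}\label{eq:Lr}
\frac1{\#\Lambda_N}\sum_{v\in\Lambda}\Exp\big[|\Delta_N^v(z,w)|^r\big]\le C\jb{z-w}^{q+1}.
\end{equation}

\emph{Step 3. A potential with stationary increments.} Let $\Delta_N:=(\#\Lambda_N)^{-1}\sum_v\Delta_N^v$. This field is \emph{equivariant}: translating $(\Xi,K)$ by a vector of $\Lambda$ translates it by the same vector. By Jensen's inequality,
\begin{equation}\label{eq:Lr2}
\Exp\big[|\Delta_N(z,w)|^r\big]\le C\jb{z-w}^{q+1}.
\end{equation}
Hence $(\Delta_N)$ has a weak limit point $\Delta$ in $L^r\big(\Pr\otimes\sum_{z,w}e^{-|z|-|w|}\delta_{(z,w)}\big)$. It is equivariant and satisfies~\eqref{eq:Lr2}.

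Fix $z,z',z''\in\Lambda$. On the event $\{z,z',z''\in S\}$, the quantity $\Delta_N^v(z,z')+\Delta_N^v(z',z'')-\Delta_N^v(z,z'')$ vanishes unless $v+\Lambda_N$ contains some but not all of the three points. This leaves $O(N^{s-1})$ values of $v$. By~\eqref{eq:Lr} and H\"older's inequality, their contribution to the average is $O(N^{-(1-1/r)})$ in $L^1$. Therefore, almost surely,
\begin{equation}\label{eq:cocycle}
\Delta(z,z')+\Delta(z',z'')=\Delta(z,z'')\qquad\text{for all }z,z',z''\in S.
\end{equation}

For $R\in(0,\infty]$, define
\[
J_R(\Delta):=\int\inf_{w\in S,\ |w|\le R}\big\{|w-y|^q-\Delta(0,w)\big\}\,\beta_0(\dd y),
\]
with $J_R=0$ if $0\notin S$. For $v\in\Lambda_N$, let $J^v$ be the same expression for $\Delta_N^v$, with the infimum taken over $S\cap(v+\Lambda_N)$. By~\eqref{eq:dual} and stationarity, $\sum_{v\in\Lambda_N}\Exp[J^v]=\Exp[T(\tilde\pi_N)]$.

Let $R<\infty$. If $v+\Lambda_N$ contains $\Lambda\cap B(0,R)$, then $J_R(\Delta_N^v)\ge J^v$. For the $O(N^{s-1})$ other $v\in\Lambda_N$, we still have $J_R(\Delta_N^v)\ge J^v-M_0$. Indeed, sites outside the box give nonnegative terms, and the integrand of $J^v$ is at most $|y|^q$. As $J_R$ is concave, we obtain $\Exp[J_R(\Delta_N)]\ge t_*-O(1/N)$.

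The mass of $\beta_0$ has moments of all orders, so the concave functional $\Exp[J_R]$ is continuous on our $L^r$ space. It is thus weakly upper semicontinuous, and $\Exp[J_R(\Delta)]\ge t_*$. Since $J_R(\Delta)\le M_0$, monotone convergence gives
\begin{equation}\label{eq:value}
\Exp[J_\infty(\Delta)]\ge t_*.
\end{equation}
Equivariance and the properties~\eqref{eq:Lr2}, \eqref{eq:cocycle} and~\eqref{eq:value} are preserved by reflection and by convex combination. Averaging $\Delta$ with its reflection, we may assume that it is also equivariant under $x\mapsto-x$.

\emph{Step 4. Sublinearity.} For $z\in\Lambda$, let $\Sigma(z)$ be the set of points of $S$ closest to $z$. Let $\bar\Delta(z,z')$ be the average of $\Delta$ over $\Sigma(z)\times\Sigma(z')$. This field extends $\Delta|_{S\times S}$, has the same equivariance properties, and satisfies~\eqref{eq:cocycle} on the whole of $\Lambda$. Since $\Pr(w\in\Sigma(z))\le Ce^{-c|w-z|}$,
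\[
\Exp|\bar\Delta(z,z')|\le\sum_{w,w'}\Exp\big[|\Delta(w,w')|^r\big]^{1/r}\,\Pr\big(w\in\Sigma(z),\,w'\in\Sigma(z')\big)^{1-1/r}<\infty.
\]
Let $u(z):=\bar\Delta(0,z)$. Reflection followed by translation gives $\Exp[u(z)]=\Exp[\bar\Delta(0,-z)]=\Exp[\bar\Delta(z,0)]=-\Exp[u(z)]$. Along each coordinate axis, $u$ is therefore the partial sum of a centered, integrable, stationary and ergodic sequence. By the $L^1$ ergodic theorem,
\begin{equation}\label{eq:sublin}
\Exp|u(z)|\le\sum_{i=1}^s\Exp|u(z_ie_i)|=o(|z|)\qquad\text{as }|z|\to\infty.
\end{equation}

\emph{Step 5. Truncation.} Let $\psi(y):=\sup_{w\in S}\{u(w)-|w-y|^q\}$ and $g_z(y):=u(z)-\psi(y)$. For $z\in S$,
\[
g_z(y)=\inf_{w\in S}\{|w-y|^q-\Delta(z,w)\}\le|z-y|^q.
\]
By~\eqref{eq:value}, $\Exp\int g_z\,\dd\beta_z\ge t_*$. In particular, the identically distributed variables $\int|g_z|\,\dd\beta_z$ are integrable.

Let $A:=\eta L$, let $\chi$ be the projection of $[-\infty,\infty]$ onto $[-A/2,A/2]$, and set $g_z^A(y):=\chi(u(z))-\chi(\psi(y))$. For $z\in S$ we have $g_z^A(y)\le|z-y|^q\wedge A$. The integral of $g_z^A(y)$ against a plan only depends on its marginals, so
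\[
T_A(\tilde\pi_{LD})\ge\int g_z^A(y)\,\tilde\pi_{LD}(\dd z,\dd y).
\]
Moreover, $|g_z^A|\le|g_z|$, and $g_z^A(y)=g_z(y)$ when $|u(z)|$ and $|g_z(y)|$ are both at most $A/4$. Hence
\[
\Exp\int g_z^A\,\dd\beta_z\ge t_*-2\,\Exp\int|g_z|\big(\ind{|u(z)|>A/4}+\ind{|g_z|>A/4}\big)\,\dd\beta_z.
\]
By~\eqref{eq:sublin}, $\Pr(|u(z)|>A/4)\to0$ uniformly in $z\in\Lambda\cap LD$, so the right-hand side tends to $t_*$ uniformly. There are $(1+o(1))\ell^{-s}\Leb_V(LD)$ cubes $Q_z$ contained in $LD$. Each of the $O(L^{s-1})$ cubes which meet its boundary contributes at least $-\Exp\int|g_0|\,\dd\beta_0$. This proves~\eqref{eq:goal}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:const}]
Lemma~\ref{lem:trunc} shows that the limit exists and equals $\Phi_*$. The map $\xi\mapsto W_q^q(\xi,\xi K)$ is convex. By Jensen's inequality, its expectation at an empirical measure is nonincreasing in the number of points, and is at least its expectation at the uniform law. This gives the monotonicity in $\lambda$.

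\emph{Proof of (i).} The inequality and the cases $\lambda=0$ and $V=\{0\}$ were seen above. If $k<\infty$, all mass must travel at least to the closest Poisson point, so
\begin{equation}\label{eq:lowk}
\gamma_k(V,\lambda)\ge k^{-\alpha}\Gamma(1+\alpha),
\end{equation}
which gives equality for $k=1$. In the remaining cases, take $e\in V$ with $|e|=1/4$, and let $B_\pm:=B(\pm e,1/16)$. With positive probability, $\Xi$ charges both balls, and so does $K(x,\cdot)$ for every $x\in B_+\cup B_-$. For finite $k$, the latter happens when the Poisson process has exactly $k$ points in $B(0,2)$, all in $B_+\cup B_-$ and at least one in each. For a large cube $Q$, the plan $\pi_Q$ then charges both $B_+\times B_-$ and $B_-\times B_+$, and exchanging destinations strictly lowers its cost. By~\eqref{eq:sizebias}, $\Phi_*\le\Phi(Q)<\gamma_k$.

\emph{Proof of (ii).} Let $Z$ and $Y$ be independent and uniform on $LD$ and $B(0,1)$. Then $\Phi(LD)$ is the optimal cost between the laws of $Z$ and $Z+Y$, so it is at least $\Exp[\dist(Y,V)^q]$. Let $P:\R^d\to V$ be an odd measurable closest-point map. Moving $Z+Y$ to $Z+P(Y)$ costs $\Exp[\dist(Y,V)^q]$. The law of $(Z,Z+P(Y))$, restricted to $LD\times LD$, is symmetric and so has equal marginals. The remaining mass is $O(1/L)$, and $|P(Y)|\le2$. Thus the distance between the laws of $Z$ and $Z+P(Y)$ tends to $0$, and the triangle inequality gives~(ii).

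\emph{Proof of (iii).} By~\eqref{eq:lowk}, (ii) and monotonicity, only the case $k=\infty$, $V=\R^d$, $\lambda<\infty$ is left. Let $Z$ be the first point of $\xi_D$. Given $Z$ and $Y$, no other point lies in $B(Z+Y,|Y|)$ with probability at least $e^{-\lambda}$. The mass at $Z+Y$ must then travel at least $|Y|$, so $\Phi(D)\ge e^{-\lambda}\gamma_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:limit}]
We dilate space by $1/\epsilon_m$, and let $\mu_m$, $K_m$ and $\pi_m$ be the images of $\mu$, $K_m^{(k_m)}$ and $\hat\mu_{n_m}\otimes K_m^{(k_m)}$. We must compare $e_m:=\Exp[T(\pi_m)]$, which is finite for large $m$ by~\eqref{eq:tail}, with the right-hand side $I_*$ of~\eqref{eq:limit}.

Under the mean measure of $\pi_m$, the distance $|x-y|$ has the law of $Z_m:=\dq_{\tau_{m,k_m}}(X)/\epsilon_m$. The variable $m\tau_{m,k_m}/k_m$ converges in law to some $\zeta$ with $\Exp[\zeta^\alpha]=\gamma_k$, which is a mixture of Gamma variables if $k<\infty$ and is uniform on $[0,1]$ otherwise. Hence $Z_m^q$ converges in law to $\zeta^\alpha\rho(X)^q$, whose mean is $\gamma_kI$. Under~\eqref{eq:H} the means converge as well, by Theorem~\ref{theo:nsc}, so that
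\begin{equation}\label{eq:UI}
\lim_{R\to\infty}\limsup_{m\to\infty}\Exp[Z_m^q\ind{Z_m>R}]=0.
\end{equation}

\emph{Step 1. Local limit.} Partition $\R^d$ into cubes $Q$ of side $L$, using an independent, uniformly shifted grid. Let $\pi_{m,Q}$ be the restriction of $\pi_m$ to $Q\times\R^d$. For $A<\infty$, let $F_m(L,A):=\Exp\sum_QT_A(\pi_{m,Q})$.

For a fixed cube $Q$, size-biasing the binomial law gives $\Exp[T_A(\pi_{m,Q})]=\mu_m(Q)\Exp[T_A(\xi_{m,Q}\otimes K_m)]$. Here $\xi_{m,Q}$ is the empirical measure of $1+\mathrm{Bin}(n_m-1,\mu_m(Q))$ independent points with law $\mu_m(\cdot\,|\,Q)$. Therefore
\[
F_m(L,A)=\int_{\R^d}\int_{(0,1)^d}\Exp\big[T_A(\xi_{m,Q(x,u)}\otimes K_m)\big]\,\dd u\,\mu(\dd x),\qquad Q(x,u):=\frac x{\epsilon_m}+L\big([0,1)^d-u\big).
\]
Fix $u$ and a point $x$ at which Assumption~\ref{ass:tan} holds. Move the origin to $x/\epsilon_m$ and divide lengths by $\rho(x)$. The cube no longer depends on $m$. It contains the origin in its interior, so its boundary is $\Leb_{V(x)}$-negligible. Its trace on $V(x)$ is $LD_{x,u}$, for a window $D_{x,u}$ which does not depend on $L$.

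By Assumption~\ref{ass:tan}(ii), $\mu_m(\cdot\,|\,Q)$ converges to the uniform law on $LD_{x,u}$. If $V(x)\ne\{0\}$, then $x$ is not an atom of $\mu$, so $\mu_m(Q)\to0$, while $n_m\mu_m(Q)\to\lambda(x)\Leb_{V(x)}(LD_{x,u})$. In all cases, $\xi_{m,Q}$ converges in law to $\xi_{LD_{x,u}}$.

By Assumption~\ref{ass:tan}(i), the rescaled training sample converges in law to a Poisson process with intensity $k\Leb_{\R^d}$ if $k<\infty$. If $k=\infty$, its counting measure divided by $k_m$ converges vaguely to $\Leb_{\R^d}$ in probability. By Skorokhod's theorem, we may assume that these convergences are almost sure, the two samples remaining independent. Then $K_m(y_m,\cdot)\to K(y,\cdot)$ whenever $y_m\to y$ and there is no tie at $y$. Almost surely, this covers $\xi_{LD_{x,u}}$-almost every $y$, so $\xi_{m,Q}\otimes K_m\to\xi_{LD_{x,u}}\otimes K$ weakly.

As $T_A$ is bounded and continuous on probability measures, we conclude that
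\[
\lim_{m\to\infty}F_m(L,A)=F(L,A):=\int_{\R^d}\int_{(0,1)^d}\rho(x)^q\,\Phi_{A/\rho(x)^q}(LD_{x,u})\,\dd u\,\mu(\dd x),
\]
where $\Phi$ has parameters $k$, $V(x)$ and $\lambda(x)$. The integrand is at most $\gamma_k\rho(x)^q$. By Lemma~\ref{lem:trunc} and dominated convergence,
\begin{equation}\label{eq:F}
\lim_{L\to\infty}F(L,\infty)=\lim_{L\to\infty}F(L,\eta L)=I_*\qquad\text{for every }\eta>0.
\end{equation}
These pointwise limits also show that the integrand in~\eqref{eq:limit} is measurable.

\emph{Step 2. Upper bound.} Assume~\eqref{eq:H}, and use in each cube a plan which is optimal for $T_A(\pi_{m,Q})$. This plan has the same second marginal as $\pi_{m,Q}$, and $|x'-y|\le|x-y|+CL$ for all $x,x'\in Q$. Hence
\[
e_m\le F_m(L,A)+\Exp\left[\big((Z_m+CL)^q-A\big)_+\right].
\]
Let $m$, then $A$, then $L$ tend to infinity. By~\eqref{eq:UI} and~\eqref{eq:F}, $\limsup_me_m\le I_*$.

\emph{Step 3. Lower bound.} This step does not use~\eqref{eq:H}. Let $\pi^*$ be optimal for $T(\pi_m)$, and let $\pi_Q^*$ be its restriction to $Q\times\R^d$. The plans $\pi_Q^*$ and $\pi_{m,Q}$ have the same first marginal. We compare their second marginals with the restriction to $Q$ of the second marginal of $\pi_m$, and find that they differ by at most $\int|\mathds 1_Q(x)-\mathds 1_Q(y)|\,\dd(\pi^*+\pi_m)$ in total variation norm. Redirecting mass costs at most $A$ per unit, so
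\[
\sum_QT_A(\pi_{m,Q})\le\int\big(|x-y|^q\wedge A\big)\,\dd\pi^*+2A\,(\pi^*+\pi_m)\big(\{x,y\text{ lie in different cubes}\}\big).
\]
The grid separates $x$ and $y$ with probability at most $C(|x-y|\wedge L)/L$. Moreover, under $\pi^*$, each $x$ is sent at least as far as its closest training point. Let $Z'_m:=|X-\NN^{(1)}(X)|/\epsilon_m$. We take $A=\eta L$ and average, first over the grid and then over the samples, to obtain
\begin{equation}\label{eq:lower}
F_m(L,\eta L)+\Exp\big[((Z'_m)^q-\eta L)_+\big]\le e_m+C\eta\big(1+e_m+\Exp[Z_m\wedge L]\big).
\end{equation}
By convergence in law, $\limsup_m\Exp[Z_m\wedge L]\le1+\gamma_kI$. Letting $m\to\infty$, then $L\to\infty$, then $\eta\to0$, we get $\liminf_me_m\ge I_*$. This proves~\eqref{eq:limit} under~\eqref{eq:H}.

\emph{Step 4. Converse.} If $e_m\to I_*$, the same limits in~\eqref{eq:lower} give
\[
\lim_{A\to\infty}\limsup_{m\to\infty}\Exp[((Z'_m)^q-A)_+]=0.
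\]
If $k<\infty$, then $(Z'_m)^q$ converges in law to a variable with mean $k^{-\alpha}\Gamma(1+\alpha)I$. The means therefore converge, which is~\eqref{eq:Z}, and Theorem~\ref{theo:nsc} yields~\eqref{eq:H}.
\end{proof}

\section{Rates of convergence when the limit vanishes}\label{sec:order}

\subsection{Two-sided rates}
When $\mu$ has a density and both $k$ and $nk/m$ tend to infinity, Theorem~\ref{theo:limit} gives $\Err(n,m,k)=o((k/m)^\alpha)$. We now find the order of the error for regular densities. We do so for $d\ge3$ only, and leave the order in this regime open for $d\le2$.

\begin{ass}[Regular densities]\label{ass:reg}
We have $d\ge3$. The law $\mu$ is carried by a convex body $\Omega$, on which it has a positive Lipschitz density $f$. The law $\nu$ is min-integrable and has a positive Lipschitz density on a neighborhood of $\Omega$.
\end{ass}

\begin{theo}[Convergence rates for $k$-NN]\label{theo:order}
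Under Assumption~\ref{ass:reg}, there are $\kappa,c,C>0$ such that, for all $n,m,k\ge1$ with $k\le\kappa m$,
\[
c\le\frac{\Err(n,m,k)}{m^{-q/d}+\left(\frac km\wedge\frac1n\right)^{q/d}+\left(\frac km\right)^{(q+1)/d}}\le C.
\]
\end{theo}

For $n\ge m$, the $k$-NN weights thus achieve the rate of the optimal weights exactly when $k=O(m^{1/(q+1)})$. In this range, the bound of~\cite[Corollary~3.9]{RT} is too large by a factor of order $k^{q/d}$. For $q=1$, the last term has the order $(k/m)^{2/d}$ found in~\cite{VTY} for the bias of a single smooth test function.

\subsection{Proofs}
We need a standard bound for empirical measures. Its first-moment version on the torus is in~\cite{Divol}, and we include the usual dyadic argument for the $q$-th moment.

\begin{lem}[Empirical measures]\label{lem:emp}
Let $d\ge3$, and let $\sigma$ be a law on a convex body whose density lies between two positive constants. The empirical measure $\hat\sigma$ of $N$ independent points satisfies $\Exp[W_q^q(\hat\sigma,\sigma)]\le CN^{-\alpha}$, where $C$ depends on $\sigma$ only through the body and these constants.
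\end{lem}

\begin{proof}
A radial bi-Lipschitz map reduces the claim to the unit cube. Let $\sigma_j:=\sum_Q\hat\sigma(Q)\sigma(\cdot\,|\,Q)$, where $Q$ ranges over the dyadic cubes of side $2^{-j}$. By~\cite[Lemma~3.4]{GT}, two densities $g_0,g_1$ of equal mass on a cube $Q$ satisfy
\[
W_q^q(g_0,g_1)\le C\,\mathrm{diam}(Q)^q\,(\inf g_0)^{1-q}\int_Q|g_1-g_0|^q.
\]
Writing $Q'$ for the children of $Q$, we deduce that
\[
W_q^q(\sigma_j,\sigma_{j+1})\le C2^{-jq}\sum_Q\hat\sigma(Q)\sum_{Q'}|\hat\sigma(Q'|Q)-\sigma(Q'|Q)|^q.
\]
Given $\hat\sigma(Q)>0$, the inner sum has mean at most $C(N\hat\sigma(Q))^{-q/2}$. By binomial moment bounds, $\Exp[W_q^q(\sigma_j,\sigma_{j+1})]^{1/q}\le C2^{j(d/2-1)}N^{-1/2}$. We sum over $j<J:=\lfloor d^{-1}\log_2N\rfloor$ and use $W_q(\sigma_J,\hat\sigma)\le C2^{-J}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:order}]
Let $\epsilon:=(k/m)^{1/d}$ and $h(x):=\epsilon\rho(x)$. Let $\bar K(x,\cdot)$ be the uniform law on $B(x,h(x))$. Fix $r_0>0$ such that the density $p$ is Lipschitz and lies between two positive constants on the closed $r_0$-neighborhood of $\Omega$.

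\emph{Step 1. Approximation of the kernel.} We claim that, uniformly in $x\in\Omega$,
\begin{equation}\label{eq:kernel}
\Exp\left[W_q^q\big(K_m^{(k)}(x,\cdot),\bar K(x,\cdot)\big)\right]\le C(m^{-\alpha}+\epsilon^{q+1}).
\end{equation}
Write $R:=|x-\NN^{(k+1)}(x)|=\dq_U(x)$ with $U=U_{(k+1)}$, and let $t_0:=\frac12\inf_{y\in\Omega}\nu(B(y,r_0))$. By~\eqref{eq:tail}, the event $\{U>t_0\}$ contributes at most $Ce^{-cm}$ if $\kappa$ is small.

On $\{U\le t_0\}$, we have $R\le r_0$ and $U=\nu(B(x,R))=(R/\rho(x))^d(1+O(R))$. It follows that $R\le CU^{1/d}$ and
\[
|R-h(x)|\le C\epsilon\,|mU/k-1|+CR^2.
\]
Given $R$, the measure $K_m^{(k)}(x,\cdot)$ is the empirical measure of $k$ independent points with law $\nu(\cdot\,|\,B(x,R))$. By Lemma~\ref{lem:emp} and scaling, its mean cost to this law is at most $CR^qk^{-\alpha}$. This law is within $CR$ of the uniform law on $B(x,R)$ in total variation, so the cost between them is at most $CR^{q+1}$. Changing the radius to $h(x)$ costs at most $|R-h(x)|^q$. Since $U$ has a Beta law, $\Exp|mU/k-1|^a\le C_ak^{-a/2}$ for all $a>0$. As $\epsilon^qk^{-q/2}\le\epsilon^qk^{-\alpha}=m^{-\alpha}$, the claim follows.

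\emph{Step 2. Upper bound.} The plan $\mu\otimes\bar K$ has density $a(x,y)=\epsilon^{-d}f(x)p(x)\ind{|x-y|\le h(x)}$. Its part $a(x,y)\wedge a(y,x)$ has equal marginals and can be left in place. The remaining mass is $O(\epsilon)$. Indeed, the points within $C\epsilon$ of $\partial\Omega$ have mass $O(\epsilon)$, and elsewhere $fp$ varies by $O(\epsilon)$ and $h$ by $O(\epsilon^2)$ over distances $O(\epsilon)$. Hence $W_q^q(\mu,\mu\bar K)\le C\epsilon^{q+1}$.

The maps $x\mapsto x+h(x)y$, $|y|\le1$, are uniformly Lipschitz on $\Omega$, so $W_q(\mu\bar K,\hat\mu_n\bar K)\le CW_q(\mu,\hat\mu_n)$. We apply the triangle inequality along the chain $\hat\mu_n$, $\mu$, $\mu\bar K$, $\hat\mu_n\bar K$, $\hat\mu_nK_m^{(k)}$, using convexity and~\eqref{eq:kernel} for the last link. With Lemma~\ref{lem:emp}, this gives
\[
\Err(n,m,k)\le C(n^{-\alpha}+m^{-\alpha}+\epsilon^{q+1}).
\]
We also have $\Err(n,m,k)\le C\epsilon^q$ by~\eqref{eq:basic} and~\eqref{eq:kernel}. The upper bound follows.

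\emph{Step 3. Lower bound.} Since $\Pr(|X-\NN^{(1)}(X)|\le r)\le Cmr^d$ for $r\le r_0$, the optimality of the $1$-NN weights gives $\Err(n,m,k)\ge cm^{-\alpha}$.

Let $Y$ be drawn from $K_m^{(k)}(X_1,\cdot)$. The mass of $\hat\mu_nK_m^{(k)}$ must travel to the evaluation sample, so by exchangeability
\[
\Err(n,m,k)\ge\Exp\left[\min_i|Y-X_i|^q\right]\ge\Exp[\dist(Y,\Omega)^q].
\]
The point $Y$ is independent of $X_2,\ldots,X_n$. Hence $\Pr(\min_i|Y-X_i|\le r)\le C(m/k+n)r^d$ for $r\le r_0$, and $\Err(n,m,k)\ge c(\frac km\wedge\frac1n)^\alpha$.

Last, the points $x\in\Omega$ with $\dist(x,\partial\Omega)\le h(x)/4$ have mass at least $c\epsilon$. For such $x$, a supporting hyperplane shows that $B(x,h(x))$ contains a ball of radius $h(x)/4$ at distance at least $h(x)/4$ from $\Omega$. By~\eqref{eq:kernel},
\[
\Exp[\dist(Y,\Omega)^q\,|\,X_1=x]\ge c\epsilon^q-C(m^{-\alpha}+\epsilon^{q+1}).
\]
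For small $\kappa$, we conclude that $\epsilon^{q+1}\le C(\Err(n,m,k)+m^{-\alpha})\le C\Err(n,m,k)$, which completes the proof.
\end{proof}

\end{document}
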